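\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}
\renewcommand{\baselinestretch}{1.2}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Co}{{\mathcal C}_0}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\D}{{\mathfrak D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{keywords}{\noindent\small {\it Keywords\/}:}{\vskip 4pt}
\newenvironment{classification}{\noindent\small 2020 {\it Mathematics Subject Classification\/}:}{\vskip 12pt}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
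\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}
\newenvironment{alphitems}{\begin{enumerate}[\rm (a)]}{\end{enumerate}}

\title{Thin spectra and amenability \\ of locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a locally compact quantum group with left regular representation $\lambda$, and let $f \in L^1(\G)$ be a state such that $\lambda(f)$ has spectral radius less than one. We prove that the spectrum of $f$ in $L^1(\G)$ has positive area and that the spectrum of $\lambda(f)$ has positive logarithmic capacity. It follows that $\hat\G$ is co-amenable whenever $L^1(\G)$ is Hermitian, which extends a theorem of E.\ Samei and M.\ Wiersma from groups to all locally compact quantum groups. The same conclusion holds whenever $\Co(\hat\G)$ is scattered. The proofs rest on a covering lemma, which shows that random walks on any locally compact quantum group spread at most exponentially fast. We also prove that a second countable locally compact group with countable reduced dual is a directed union of compact open subgroups, and that $\G$ is discrete if and only if $\Co(\G)^\ast = L^1(\G)$.
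\end{abstract}

\begin{keywords}
locally compact quantum group; amenability; Hermitian Banach $^\ast$-algebra; concentration function; scattered $C^\ast$-algebra; second dual.
\end{keywords}
\begin{classification}
Primary 46L67; Secondary 22D10, 22D25, 43A07, 43A20, 46K05, 47A10.
\end{classification}

\section*{Introduction}

A basic aim of harmonic analysis on a locally compact quantum group $\G$ (\cite{KV1} and \cite{KV2}) is to recognize properties of $\G$ from the algebras $L^1(\G)$ and $\Co(\G)$ alone. In \cite{Run}, V.\ Runde characterized compactness and discreteness in this way: they correspond to $L^1(\G)$ and $\Co(\G)$, respectively, being an ideal in the second dual. His argument for discreteness tries to obtain co-amenability from the fact that certain convolution operators have countable spectrum. That step has a gap (see Section \ref{secdisc}), but it points to a much broader question: \emph{do thin spectra of convolution operators force amenability?}
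\par
For groups, the best known form of this question goes back to the 1960s. A locally compact group $G$ is called Hermitian if all self-adjoint elements of $L^1(G)$ have real spectrum, and it was long conjectured that such groups are amenable. E.\ Samei and M.\ Wiersma proved this in \cite{SW}, where the history can be found. Their method has since been adapted to pairs of discrete groups (\cite{Bat}), and the interpolation algebras on which it is based have been introduced for discrete quantum groups of Kac type (\cite{ABSW}). We know of no earlier version of their theorem for quantum groups.
\par
We answer the question for all locally compact quantum groups, with no assumption of regularity, traciality, or separability. Our main result, Theorem \ref{mainthm}, concerns a single state $f \in L^1(\G)$. If the spectral radius of $\lambda(f)$ is less than one, then the spectrum of $f$ in $L^1(\G)$ has positive \emph{area}, and the spectrum of $\lambda(f)$ has positive \emph{capacity}. Two consequences follow:
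\begin{itemize}
\item if the convolution algebra of $\G$ is Hermitian, for either of its two natural involutions, then $\hat\G$ is co-amenable (Theorem \ref{hermthm});
\item if $\Co(\hat\G)$ is scattered---for instance, if it is separable and has only countably many irreducible representations---then $\hat\G$ is co-amenable and $\G$ is unimodular (Theorem \ref{scatthm}).
\end{itemize}
In both cases, $\G$ is therefore amenable. Even for groups, Theorem \ref{mainthm} says more than that some spectrum is not real, and it requires neither symmetry nor compact support.
\par
From \cite{SW}, we take the idea of interpolating between $L^1$ and $L^2$ and then approaching the endpoint $L^1$. For groups, this passage is controlled by a simple fact: the powers of a compact set have at most exponentially growing measure. A quantum group offers neither points nor compact supports, and a pure state cannot be truncated to a smaller positive functional. The main new ingredient of this paper is a substitute. We prove that, for each $\epsilon > 0$, the $n$-th step of any random walk on $\G$ keeps mass $(1-\epsilon)^n$ on a positive contraction of Haar weight at most $C^n$ (Theorem \ref{growth}). This is derived from a covering lemma for concentration functions.
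\par
The last two sections return to the themes of \cite{Run}. L.\ Baggett showed that a second countable locally compact group with discrete dual is compact (\cite{Bag}; see \cite{Nad} for reduced duals), whereas an example by J.\ M.\ G.\ Fell shows that a countable dual is not enough. We prove that countability does suffice for compactly generated groups (Theorem \ref{groupthm}). Finally, we give a complete proof of Runde's characterization of discreteness, in a stronger form: every non-discrete quantum group carries a measure that is not absolutely continuous (Theorem \ref{discthm}).

\section{Locally compact quantum groups and strong amenability}

We fix notation and list the facts from \cite{KV1} and \cite{KV2} that will be needed.
\par
Let $\G$ be a locally compact quantum group with von Neumann algebra $L^\infty(\G)$, co-multiplication $\Gamma$, and left Haar weight $\phi$. Let $\Lambda \!: {\mathcal N}_\phi \to L^2(\G)$ be the GNS map of $\phi$, and let $J$ be its modular conjugation. Since $L^\infty(\G)$ is in standard form, each element of the predual $L^1(\G)$ is a vector functional $\omega_{\xi,\eta} = \langle \,\cdot\, \xi, \eta \rangle$, and each positive element is of the form $\omega_\xi := \omega_{\xi,\xi}$. For $f \in L^1(\G)$ and $x \in L^\infty(\G)$, put $\bar f(x) := \overline{f(x^\ast)}$ and
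\[
  L_f x := (f \otimes \id)(\Gamma x).
\]
The product of $L^1(\G)$ is given by $(f \ast h)(x) = h(L_f x)$. Left invariance of $\phi$ means that
\begin{equation} \label{inv}
  \phi(L_f x) = f(1) \phi(x) \qquad (f \geq 0, \ x \geq 0, \ \phi(x) < \infty).
\end{equation}
If $\Gamma x = 1 \otimes x$, then $x$ is a scalar.
\par
The multiplicative unitary $W$ satisfies $\Gamma x = W^\ast (1 \otimes x) W$. The left regular representation $\lambda(f) := (f \otimes \id)(W)$ is a faithful, contractive homomorphism of $L^1(\G)$ onto a dense subalgebra of the $C^\ast$-algebra $\Co(\hat\G)$. Each $L_f$ leaves ${\mathcal N}_\phi$ invariant, and
\begin{equation} \label{gns}
  \Lambda(L_{\bar f} x) = \lambda(f)^\ast \Lambda(x) \qquad (f \in L^1(\G), \ x \in {\mathcal N}_\phi).
\end{equation}
Both $\Co(\G)$ and $\Co(\hat\G)$ act non-degenerately on $L^2(\G)$, and $J \Co(\hat\G) J = \Co(\hat\G)$. The space $\Co(\G) \cap {\mathcal N}_\phi$ is norm dense in $\Co(\G)$. For $a, x \in \Co(\G)$, the element $(\Gamma x)(a \otimes 1)$ lies in the minimal $C^\ast$-tensor product $\Co(\G) \otimes \Co(\G)$.
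\par
The antipode is $S = R \tau_{-i/2}$. Here, the unitary antipode $R$ commutes with the scaling group $(\tau_t)_{t \in \R}$, and $\Gamma \circ \tau_t = (\tau_t \otimes \tau_t) \circ \Gamma$. As in \cite{Run}, this leads to two Banach $^\ast$-algebras. The first is $L^1(\G)$ with the involution $f^\natural := \bar f \circ R$, which maps states to states. We call a state $f \in L^1(\G)$ \emph{symmetric} if $f^\natural = f$. The second is the subalgebra $L^1_\ast(\G)$ of those $f \in L^1(\G)$ for which $\bar f \circ S$ extends to an element $f^\ast$ of $L^1(\G)$. The two coincide if the scaling group is trivial.

\begin{definition}
We call $\G$ \emph{strongly amenable} if there is a state $\hat\varepsilon$ on $\Co(\hat\G)$ with
\[
  \hat\varepsilon(\lambda(f)) = f(1) \qquad (f \in L^1(\G)).
\]
\end{definition}

By \cite[Theorem 3.1]{BT}, this says precisely that $\hat\G$ is co-amenable. It is also equivalent to $\lambda$ identifying $\Co(\hat\G)$ with the enveloping $C^\ast$-algebra of $L^1_\ast(\G)$. Strong amenability implies amenability (\cite[Theorem 3.2]{BT}). We make no use of the converse and do not address it.
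\par
Criteria of Kesten type for quantum groups are well known (see \cite{Ban} and \cite{Vis}, for example). We need the following variant.

\begin{lemma} \label{kesten}
Suppose that $\| \lambda(f) \| = 1$ for all $f$ in a norm dense subset of the symmetric states in $L^1(\G)$. Then $\G$ is strongly amenable.
\end{lemma}
\begin{proof}
By continuity, $\| \lambda(f) \| = 1$ for all symmetric states $f$. Let $f_1, \ldots, f_m \in L^1(\G)$ be states, and let $g$ be the average of $f_1, \ldots, f_m, f_1^\natural, \ldots, f_m^\natural$. Then $f := \frac{1}{2}(g + g \ast g)$ is a symmetric state. Choose unit vectors $\xi_k$ with $\| \lambda(f) \xi_k \| \to 1$, and let $\eta_k := \lambda(g) \xi_k$. The vectors $\eta_k$ and $\lambda(g) \eta_k$ lie in the unit ball, and the norm of their sum tends to $2$. Hence, $\| \eta_k \| \to 1$ and $\lambda(g) \eta_k - \eta_k \to 0$, so that $\langle \lambda(g) \eta_k, \eta_k \rangle \to 1$. As $1$ is an extreme point of the unit disc, $\langle \lambda(f_j) \eta_k, \eta_k \rangle \to 1$ for each $j$.
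\par
Thus, some contractive, positive functional on $\Co(\hat\G)$ has the value $1$ at each of $\lambda(f_1), \ldots, \lambda(f_m)$. By weak$^\ast$ compactness, there is one that has the value $1$ at $\lambda(f)$ for every state $f$. It is the required $\hat\varepsilon$.
\end{proof}

\section{The growth of convolution powers}

\begin{definition}
The \emph{concentration function} of a positive $h \in L^1(\G)$ is
\[
  Q_h(v) := \sup \{ h(x) : x \in L^\infty(\G), \ 0 \leq x \leq 1, \ \phi(x) \leq v \} \qquad (v > 0).
\]
\end{definition}

The function $Q_h$ is increasing. Since $\phi$ is semifinite, $Q_h(v) \to h(1)$ as $v \to \infty$.
\par
On a group, a compact set is covered by finitely many translates of any non-empty open set. In place of these translates, we use the operators in the next lemma. The $C^\ast$-algebra $\D$ in its proof is the well-known reduced Heisenberg double. In general, it contains no non-zero compact operator (\cite{BSV}), but its irreducibility is all that we need.

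\begin{lemma} \label{move}
Let $\xi, \eta \in L^2(\G)$ be unit vectors, and let $\delta > 0$. Then there are $a_1, \ldots, a_m \in L^\infty(\G)'$ and $\alpha_1, \beta_1, \ldots, \alpha_m, \beta_m \in L^2(\G)$ such that
\[
  T := \sum_{j=1}^m a_j \, (\omega_{\alpha_j, \beta_j} \otimes \id)(W^\ast)
\]
satisfies $\| T \| \leq 1$ and $\| T^\ast \eta - \xi \| < \delta$.
\end{lemma}
\begin{proof}
Let $\D$ be the closed linear span of $\Co(\G) \Co(\hat\G)$. For $a, x \in \Co(\G)$ and $f \in L^1(\G)$, we have
\[
  x \, \lambda(f(\,\cdot\, a)) = (f \otimes \id)\big( (1 \otimes x) W (a \otimes 1) \big) = (f \otimes \id)\big( W (\Gamma x)(a \otimes 1) \big).
\]
Approximating $(\Gamma x)(a \otimes 1)$ in norm by sums of elementary tensors, we see that this operator lies in the closed linear span of $\Co(\hat\G) \Co(\G)$, which is $\D^\ast$. The functionals $f(\,\cdot\, a)$ are dense in $L^1(\G)$, so $\D \subset \D^\ast$. Hence, $\D = \D^\ast$, and it follows that $\D$ is a $C^\ast$-algebra.
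\par
The $C^\ast$-algebra $J \D J$ is the closed linear span of $J \Co(\G) J \, \Co(\hat\G)$. It acts non-degenerately, and its commutant is $L^\infty(\G) \cap \Co(\hat\G)'$. If $x$ lies in this commutant, then $1 \otimes x$ commutes with $W$, so that $\Gamma x = 1 \otimes x$ and $x$ is a scalar. Thus, $J \D J$ is irreducible. By Kaplansky's density theorem, it contains a contraction $T_0$ with $\| T_0^\ast \eta - \xi \| < \delta$.
\par
Finally, $J \Co(\G) J \subset L^\infty(\G)'$, and the operators $(\omega_{\alpha,\beta} \otimes \id)(W^\ast) = \lambda(\omega_{\beta,\alpha})^\ast$ are dense in $\Co(\hat\G)$. So $T_0$ is a norm limit of contractions of the required form.
\end{proof}

We can now prove the covering lemma. It is essential that its constant does not depend on $h$.

\begin{proposition} \label{cover}
Let $f, g \in L^1(\G)$ be states, and let $\epsilon > 0$. Then there is $K \geq 1$ such that
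\[
  Q_{f \ast h}(v) \leq Q_{g \ast h}(Kv) + \epsilon \, Q_h(v)
\]
for all positive $h \in L^1(\G)$ and all $v > 0$.
\end{proposition}
\begin{proof}
Write $f = \omega_\xi$ and $g = \omega_\eta$ with unit vectors $\xi$ and $\eta$, and let $\delta := \epsilon/3$. Choose $T$ as in Lemma \ref{move}, and denote its summands by $T_1, \ldots, T_m$. Define a positive element of $L^1(\G)$ and a constant by
\[
  k := m \sum_{j=1}^m \| a_j \|^2 \| \alpha_j \|^2 \, \omega_{\beta_j} \qquad\text{and}\qquad K := \max \{ 1, k(1)/\delta \}.
\]
\par
We first claim that
\begin{equation} \label{dom}
  (T \otimes 1)(\Gamma x)(T^\ast \otimes 1) \leq \Gamma(L_k x) \qquad (x \in L^\infty(\G), \ x \geq 0).
\end{equation}
For $\alpha \in L^2(\G)$, let $l_\alpha$ be the operator $\zeta \mapsto \alpha \otimes \zeta$, so that $T_j = a_j l_{\beta_j}^\ast W^\ast l_{\alpha_j}$. On the threefold tensor power of $L^2(\G)$, we have
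\[
  (l_{\alpha_j} \otimes 1)(\Gamma x)(l_{\alpha_j}^\ast \otimes 1) \leq \| \alpha_j \|^2 (1 \otimes \Gamma x)
\]
and
\[
  (W^\ast \otimes 1)(1 \otimes \Gamma x)(W \otimes 1) = (\Gamma \otimes \id)(\Gamma x) = (\id \otimes \Gamma)(\Gamma x).
\]
Compressing the last operator by $l_{\beta_j} \otimes 1$ gives the positive operator $\Gamma(L_{\omega_{\beta_j}} x)$, which commutes with $a_j \otimes 1$. Therefore,
\[
  (T_j \otimes 1)(\Gamma x)(T_j^\ast \otimes 1) \leq \| a_j \|^2 \| \alpha_j \|^2 \, \Gamma(L_{\omega_{\beta_j}} x).
\]
The left-hand side of (\ref{dom}) is at most $m \sum_j (T_j \otimes 1)(\Gamma x)(T_j^\ast \otimes 1)$, so the claim follows.
\par
Now let $0 \leq x \leq 1$ with $\phi(x) \leq v$, and let $B$ denote the left-hand side of (\ref{dom}). Then $0 \leq B \leq 1$ because $\| T \| \leq 1$. The function $\gamma(t) := t/(t+\delta)$ is operator monotone on $[0,\infty)$. Put $y := \gamma(L_k x)$. Then $0 \leq y \leq 1$ and $y \leq \delta^{-1} L_k x$, so that $\phi(y) \leq Kv$ by (\ref{inv}). Moreover,
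\[
  \Gamma y = \gamma(\Gamma(L_k x)) \geq \gamma(B) \geq (1+\delta)^{-1} B.
\]
Let $f' := (1+\delta)^{-1} \omega_{T^\ast \eta} \in L^1(\G)$. Applying $\omega_\eta \otimes h$ to the last inequality, we obtain
\[
  (f' \ast h)(x) \leq (g \ast h)(y) \leq Q_{g \ast h}(Kv).
\]
\par
It remains to replace $f'$ by $f$. We have $\| f - f' \| \leq 3\delta = \epsilon$, so the positive part $d$ of $f - f'$ satisfies $d(1) \leq \epsilon$. Thus, $\epsilon^{-1} L_d x$ is a positive contraction, and its weight is at most $v$ by (\ref{inv}). Consequently,
\[
  (f \ast h)(x) \leq (f' \ast h)(x) + h(L_d x) \leq Q_{g \ast h}(Kv) + \epsilon \, Q_h(v).
\]
Taking the supremum over $x$ completes the proof.
\end{proof}

We write $f^{\ast n}$ for the $n$-th convolution power of $f$.

\begin{theorem} \label{growth}
Let $\G$ be a locally compact quantum group, let $f, h \in L^1(\G)$ be states, and let $\epsilon \in (0,1)$. Then there are $C \geq 1$ and $x_1, x_2, \ldots \in L^\infty(\G)$ with $0 \leq x_n \leq 1$ such that
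\[
  \phi(x_n) \leq C^n \qquad\text{and}\qquad (f^{\ast n} \ast h)(x_n) \geq (1-\epsilon)^n \qquad (n \in \N).
\]
\end{theorem}
\begin{proof}
Put $h_0 := h$ and $h_n := f^{\ast n} \ast h$, and let $\delta := \min \{ \epsilon/3, 1/6 \}$. By Proposition \ref{cover} with $g = f \ast f$, there is $K \geq 1$ such that
\begin{equation} \label{rec}
  Q_{h_{n+1}}(v) \leq Q_{h_{n+2}}(Kv) + \delta \, Q_{h_n}(v) \qquad (n \geq 0, \ v > 0).
\end{equation}
Choose $v_0 \geq 1$ with $Q_{h_1}(v_0) > 1 - \delta$. Then choose $\alpha > 0$ so small that $K^{-\alpha} \geq 1 - \delta$ and $v_0^{-\alpha} Q_{h_1}(v_0) > 1 - \delta$. Define
\[
  q_n := \sup_{v \geq 1} v^{-\alpha} Q_{h_n}(v) \in [0,1].
\]
From (\ref{rec}), we get $q_{n+1} \leq K^\alpha q_{n+2} + \delta q_n$. Hence, whenever $q_{n+1} \geq q_n/2$, we have
\[
  q_{n+2} \geq (1-\delta)(1-2\delta) q_{n+1} \geq (1-3\delta) q_{n+1} \geq q_{n+1}/2.
\]
Since $q_1 > 1 - \delta \geq q_0/2$, induction yields $q_n > (1-3\delta)^n \geq (1-\epsilon)^n$ for all $n \geq 1$.
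\par
We can therefore find $v_n \geq 1$ and $0 \leq x_n \leq 1$ with $\phi(x_n) \leq v_n$ and
\[
  1 \geq h_n(x_n) \geq (1-\epsilon)^n v_n^\alpha.
\]
This gives both assertions, with $C := (1-\epsilon)^{-1/\alpha}$.
\end{proof}

\section{The spectra of a state}

Let $\A$ be the Banach algebra obtained by adjoining an identity to $L^1(\G)$, with norm $\| t + g \| = |t| + \| g \|$, and extend $\lambda$ to a unital homomorphism on $\A$. For $a \in \A$, let $\Sp(a)$ be its spectrum in $\A$. Then $\Sp(\lambda(a)) \subset \Sp(a)$. We write $r$ for spectral radii and $\| F \|_X$ for the supremum of $|F|$ over a set $X$.
\par
The next lemma follows the interpolation scheme of \cite{SW}. We use an elementary norm that avoids non-commutative $L^p$-spaces.

\begin{lemma} \label{point}
Let $f \in L^1(\G)$ be a state, and let $s \in (0,1)$. Then there are $\theta \in (0,1)$ and $z \in \Sp(f)$ with $|z| > s$ such that
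\begin{equation} \label{two}
  |F(z)| \leq \| F \|_{\Sp(f)}^{1-\theta} \, \| F \|_{\Sp(\lambda(f))}^{\theta}
\end{equation}
for every function $F$ that is holomorphic in a neighborhood of $\Sp(f)$.
\end{lemma}
\begin{proof}
A normal weight is the supremum of the normal, positive functionals below it (\cite[Theorem VII.1.11]{Tak}). So there are a state $h \in L^1(\G)$ and $c > 0$ with $h \leq c \phi$. Choose $\epsilon \in (0, 1-s)$, and let $C$ and $x_n$ be as in Theorem \ref{growth}. Fix $\theta \in (0,1)$ so small that
\[
  (1-\epsilon) C^{-\theta/2} > s.
\]
\par
For $g \in L^1(\G)$, define
\[
  \| g \|_\theta := \sup \left\{ \frac{|g(x^\ast)|}{\| x \|^{1-\theta} \| \Lambda(x) \|^\theta} : x \in {\mathcal N}_\phi, \ x \neq 0 \right\}.
\]
This is a norm on the subspace where it is finite; let $E$ be the completion of that subspace. Since $|h(x^\ast)| \leq \| x \|$ and $|h(x^\ast)|^2 \leq h(x^\ast x) \leq c \| \Lambda(x) \|^2$, we have $h \in E$.
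\par
Let $a = t + b \in \A$ with $t \in \C$ and $b \in L^1(\G)$, and let $x \in {\mathcal N}_\phi$. Then $(a \ast g)(x^\ast) = g(y^\ast)$, where $y := \bar t x + L_{\bar b} x \in {\mathcal N}_\phi$. We have $\| y \| \leq \| a \| \| x \|$ and, by (\ref{gns}), $\Lambda(y) = \lambda(a)^\ast \Lambda(x)$. It follows that
\[
  \| a \ast g \|_\theta \leq \| a \|^{1-\theta} \| \lambda(a) \|^\theta \| g \|_\theta.
\]
Left convolution thus defines a contractive, unital homomorphism $\pi \!: \A \to {\mathcal B}(E)$. Applying the estimate to the powers of $a$, we obtain
\begin{equation} \label{radii}
  r(\pi(a)) \leq r(a)^{1-\theta} \, r(\lambda(a))^\theta \qquad (a \in \A).
\end{equation}
\par
On the other hand, $\| x_n \| \leq 1$ and $\| \Lambda(x_n) \|^2 = \phi(x_n^2) \leq C^n$, so that
\[
  \| \pi(f)^n h \|_\theta \geq (1-\epsilon)^n C^{-n\theta/2} \qquad (n \in \N).
\]
Hence, $r(\pi(f)) > s$, and there is $z \in \Sp(\pi(f)) \subset \Sp(f)$ with $|z| > s$. Now apply (\ref{radii}) to $a = F(f)$. The holomorphic functional calculus commutes with $\pi$ and $\lambda$, so the spectral mapping theorem yields (\ref{two}).
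\end{proof}

We need two facts about logarithmic capacity (\cite[Sections 3.2 and 5.5]{Ran}). First, countable compact sets have capacity zero. Second, if a non-empty compact set $X \subset \C$ has capacity zero, then there are monic polynomials $P_n$ of degree $n$, with all their zeros in $X$, such that $\| P_n \|_X^{1/n} \to 0$.

\begin{theorem} \label{mainthm}
Let $\G$ be a locally compact quantum group, and let $f \in L^1(\G)$ be a state with $r(\lambda(f)) < 1$. Then:
\begin{items}
\item the set $\{ w \in \Sp(f) : |w| > s \}$ has positive planar Lebesgue measure for each $s < 1$;
\item $\Sp(\lambda(f))$ has positive logarithmic capacity and, in particular, is uncountable.
\end{items}
\end{theorem}
\begin{proof}
Put $\rho := r(\lambda(f))$. We may suppose that $\rho < s < 1$. Let $\theta$ and $z$ be as in Lemma \ref{point}.
\par
(i) Assume that the set in question has measure zero. Choose a smooth function $F$ with compact support in $\{ w : |w| > s \}$ such that $F(z) = 1$. We approximate $F$ as in the Hartogs--Rosenthal theorem. By the Cauchy--Green formula,
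\[
  F(w) = \frac{1}{\pi} \int_\C \frac{\bar\partial F(u)}{w-u} \, dA(u) \qquad (w \in \C),
\]
where $A$ is area measure. Let $N_n$ be the set of points of $\supp F$ whose distance from $\Sp(f)$ is at most $1/n$. These sets decrease to a null set, so $A(N_n) \to 0$. Define $F_n$ by the same integral, taken over $\C \setminus N_n$. Then $F_n$ is holomorphic in a neighborhood of $\Sp(f)$. Since
\[
  \int_{N_n} \frac{dA(u)}{|w-u|} \leq 2 \sqrt{\pi A(N_n)} \qquad (w \in \C),
\]
we have $F_n \to F$ uniformly. But $F$ vanishes on $\Sp(\lambda(f))$, so (\ref{two}) gives $F_n(z) \to 0$. This contradicts $F(z) = 1$.
\par
(ii) Assume that $X := \Sp(\lambda(f))$ has capacity zero, and choose $P_n$ as above. The zeros of $P_n$ have modulus at most $\rho$, and $\Sp(f)$ lies in the closed unit disc. By (\ref{two}),
\[
  (s - \rho)^n \leq |P_n(z)| \leq 2^{n(1-\theta)} \| P_n \|_X^\theta \qquad (n \in \N).
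\]
Taking $n$-th roots and letting $n \to \infty$, we arrive at $s \leq \rho$, a contradiction.
\end{proof}

\section{Hermitian quantum groups}

A Banach $^\ast$-algebra is \emph{Hermitian} if each of its self-adjoint elements has real spectrum.

\begin{theorem} \label{hermthm}
Let $\G$ be a locally compact quantum group that satisfies one of the following conditions:
\begin{alphitems}
\item $L^1(\G)$ is Hermitian with respect to the involution $^\natural$;
\item $L^1_\ast(\G)$ is Hermitian with respect to the involution $^\ast$;
\item $\Sp(f)$ has area zero for all $f$ in a norm dense subset of the symmetric states in $L^1(\G)$.
\end{alphitems}
Then $\G$ is strongly amenable.
\end{theorem}
\begin{proof}
If (c) holds, then Theorem \ref{mainthm}(i) gives $\| \lambda(f) \| \geq r(\lambda(f)) = 1$ for all $f$ in that dense subset, and Lemma \ref{kesten} applies. Clearly, (a) implies (c). It remains to show that (b) implies (c).
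\par
Fix a symmetric state $g$ and $n \in \N$, and define an entire $L^1(\G)$-valued function by
\[
  f_z := \frac{n}{\sqrt{\pi}} \int_\R e^{-n^2 (t-z)^2} \, g \circ \tau_t \, dt \qquad (z \in \C).
\]
Then $f_0$ is a symmetric state, and it tends to $g$ in norm as $n \to \infty$. So it suffices to prove that $\Sp(f_0) \subset \R$.
\par
We have $f_z \circ \tau_t = f_{z+t}$ for $t \in \R$, as well as $f_z \circ R = f_z$ and $\overline{f_z} = f_{\bar z}$. For $x$ in the domain of $S$, analytic continuation gives
\[
  \overline{f_z}(Sx) = f_{\bar z}(\tau_{-i/2}(x)) = f_{\bar z - i/2}(x).
\]
Thus, $f_z \in L^1_\ast(\G)$ and $f_z^\ast = f_{\bar z - i/2}$. In particular, $f_{-i/4}$ is self-adjoint in $L^1_\ast(\G)$. By (b), its spectrum in $L^1_\ast(\G)$ is real, and hence so is the smaller set $\Sp(f_{-i/4})$. Since $h \mapsto \bar h$ is a conjugate linear automorphism of $L^1(\G)$, the set $\Sp(f_{i/4})$ is real, too.
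\par
For $k \in \mathbb{Z}$, the function $z \mapsto \exp(ikf_z) \in \A$ is entire. Its norm depends only on $\operatorname{Im} z$ because each map $h \mapsto h \circ \tau_t$ is an isometric automorphism of $L^1(\G)$. It is therefore bounded on the strip $|\operatorname{Im} z| \leq 1/4$, and the three lines theorem yields
\[
  \| \exp(ikf_0) \| \leq \max \big\{ \| \exp(ikf_{i/4}) \|, \ \| \exp(ikf_{-i/4}) \| \big\}.
\]
Take $|k|$-th roots, and let $k \to \pm\infty$. This gives $r(\exp(\pm i f_0)) \leq 1$, which means that $\Sp(f_0) \subset \R$.
\end{proof}

\begin{example}
A locally compact group $G$ is \emph{quasi-Hermitian} if every self-adjoint, continuous function with compact support has real spectrum in $L^1(G)$. Such a group satisfies (c). Theorem \ref{hermthm} thus contains the result of \cite{SW} that quasi-Hermitian groups are amenable. The converse fails already for discrete solvable groups (see the introduction of \cite{SW}).
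\end{example}

For Kac algebras, it follows that being Hermitian is the same as satisfying Wiener's lemma on $L^2(\G)$:

\begin{corollary}
The following are equivalent for a locally compact quantum group $\G$ with trivial scaling group:
\begin{items}
\item $L^1(\G)$ is Hermitian;
\item $\Sp(f) = \Sp(\lambda(f)) \cup \{ 0 \}$ for all $f \in L^1(\G)$.
\end{items}
\end{corollary}
\begin{proof}
Here, $L^1_\ast(\G) = L^1(\G)$, and $\lambda$ is a faithful $^\ast$-representation. So (ii) implies (i).
\par
If (i) holds, then $\Co(\hat\G)$ is the enveloping $C^\ast$-algebra of $L^1(\G)$ by Theorem \ref{hermthm}. An element of a Hermitian Banach $^\ast$-algebra has the same non-zero spectrum as its image in the enveloping $C^\ast$-algebra (\cite[Theorem 11.4.1]{Pal}). This gives (ii).
\end{proof}

\section{Quantum groups with countable dual}

A $C^\ast$-algebra is \emph{scattered} if each of its self-adjoint elements has countable spectrum. Equivalently, each of its non-zero quotients contains a minimal projection, and thus an ideal isomorphic to the compact operators on some Hilbert space (\cite[Theorem 1.4]{GK}). A separable $C^\ast$-algebra is scattered if and only if it has only countably many irreducible representations up to equivalence (\cite{Jen}).
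\par
The operators $\lambda(f)$ need not be normal, so we require the following fact. It is known (see \cite{ST}), and we include a short proof.

\begin{lemma} \label{countable}
Every element of a scattered $C^\ast$-algebra has countable spectrum.
\end{lemma}
\begin{proof}
Let $b$ be such an element, and let $\B$ be the unital $C^\ast$-algebra generated by $b$. Then $\B$ is separable and scattered. Transfinite recursion gives a strictly increasing chain $(I_\alpha)_{\alpha \leq \kappa}$ of closed ideals from $\{ 0 \}$ to $\B$, continuous at limit ordinals, with $I_{\alpha+1}/I_\alpha \cong {\mathcal K}({\mathfrak H}_\alpha)$ for Hilbert spaces ${\mathfrak H}_\alpha$. By separability, $\kappa$ is countable. Let $U_\alpha$ be the unbounded component of the resolvent set of $b + I_\alpha$, with $U_\kappa := \C$. These sets increase with $\alpha$.
\par
Let $\alpha$ be a limit ordinal. An element that is invertible modulo $I_\alpha$ is invertible modulo some $I_\beta$ with $\beta < \alpha$. By compactness, any path in $U_\alpha$ lies in the resolvent set of a single such $b + I_\beta$. Hence, $U_\alpha = \bigcup_{\beta < \alpha} U_\beta$.
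\par
Now let $\alpha < \kappa$, and let $\sigma$ be the canonical representation of $\B/I_\alpha$ on ${\mathfrak H}_\alpha$. The direct sum of $\sigma$ and the quotient map onto $\B/I_{\alpha+1}$ is injective, so it preserves spectra. For $w \in U_{\alpha+1}$, the operator $w - \sigma(b + I_\alpha)$ is Fredholm, and it is invertible for large $|w|$. By the analytic Fredholm theorem, it is invertible outside a discrete, relatively closed subset $Z$ of $U_{\alpha+1}$. As $U_{\alpha+1} \setminus Z$ is connected and unbounded, it lies in $U_\alpha$. So $U_{\alpha+1} \setminus U_\alpha$ is countable.
\par
The spectrum of $b$ is thus contained in the countable set $\C \setminus U_0 = \bigcup_{\alpha < \kappa} (U_{\alpha+1} \setminus U_\alpha)$.
\end{proof}

\begin{theorem} \label{scatthm}
Let $\G$ be a locally compact quantum group such that $\Co(\hat\G)$ is scattered. Then $\G$ is strongly amenable and unimodular.
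\end{theorem}
\begin{proof}
By Lemma \ref{countable} and Theorem \ref{mainthm}(ii), we have $r(\lambda(f)) = 1$ for every state $f \in L^1(\G)$. By Lemma \ref{kesten}, $\G$ is strongly amenable. The state $\hat\varepsilon$ is multiplicative on $\lambda(L^1(\G))$ and hence is a character.
\par
Let $\delta$ be the modular element of $\G$, and put $u_t := \delta^{it}$. From $W^\ast (1 \otimes u_t) W = \Gamma u_t = u_t \otimes u_t$, we get
\[
  u_t \lambda(f) u_t^\ast = \lambda(f(\,\cdot\, u_t)) \qquad (f \in L^1(\G), \ t \in \R).
\]
So $a \mapsto \hat\varepsilon(u_t a u_t^\ast)$ is a character of $\Co(\hat\G)$, and its value at $\lambda(f)$ is $f(u_t)$. The continuous function $t \mapsto f(u_t)$ therefore takes its values in the countable set $\Sp(\lambda(f)) \cup \{ 0 \}$, and so is constant. As $f$ is arbitrary, $\delta = 1$.
\end{proof}

For groups, compact supports allow for a stronger conclusion. Lower bounds for capacities have been used in related settings, for integer operators in \cite{Tho} and for $L^1$-spectra in \cite{Pam}.

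\begin{theorem} \label{groupthm}
Let $G$ be a locally compact group such that $C^\ast_r(G)$ is scattered. Then every compact subset of $G$ is contained in a compact open subgroup. In particular, a second countable, compactly generated group with countable reduced dual is compact.
\end{theorem}
\begin{proof}
Let $V$ be a compact, symmetric neighborhood of the identity, with left Haar measure $|V|$. It suffices to show that the open subgroup $\bigcup_n V^n$ is compact. Assume otherwise, so that $V^n \neq V^{n-1}$ for all $n \in \N$.
\par
Let $f$ be the multiple of $1_{V^3} + 1_{V^3}^\ast$ that is a probability density. It is supported in $V^3$, and $f \geq c \, 1_{V^3}$ for some $c > 0$. The operator $T := \lambda(f)$ is a self-adjoint contraction that preserves positivity. Put $b := c|V|$. We claim that
\[
  T 1_{V^k} \geq b \, 1_{V^{k+1}} \qquad (k \in \N).
\]
Indeed, write $x \in V^{k+1}$ as $s_1 s_2 x'$ with $s_1, s_2 \in V$ and $x' \in V^{k-1}$. Then each $y \in s_1 s_2 V$ satisfies $y \in V^3$ and $y^{-1} x \in V^k$, which gives the claim.
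\par
Fix $m \in \N$, and choose $t \in V^{3m} \setminus V^{3m-1}$. Then $tV$ is contained in $V^{3m+1}$ and is disjoint from $V^{3m-2}$. As $T^k 1_V$ is supported in $V^{3k+1}$, we obtain
\[
  \langle T^k 1_V, 1_{tV} \rangle = 0 \quad (0 \leq k < m) \qquad\text{and}\qquad \langle T^{3m} 1_V, 1_{tV} \rangle \geq b^{3m} |V|.
\]
Hence, $\| T^{3m} - Q(T) \| \geq b^{3m}$ for each polynomial $Q$ of degree less than $m$.
\par
Let $P$ be a monic polynomial of degree $m$ with all its zeros in $[-1,1]$. Write $w^{3m} = P(w) U(w) + Q(w)$ with polynomials $U$ and $Q$, where $\deg Q < m$. For $w \in [-1,1]$, we have
\[
  |U(w)| = \left| \frac{1}{2\pi i} \oint_{|u| = 2} \frac{u^{3m}}{P(u)(u-w)} \, du \right| \leq 2^{3m+1}.
\]
Consequently, $b^{3m} \leq \| P(T) U(T) \| \leq 2^{3m+1} \| P \|_{\Sp(T)}$. Since $m$ and $P$ are arbitrary, $\Sp(T)$ has positive capacity and so is uncountable. This is a contradiction.
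\end{proof}

\begin{example}
Fell's group $\mathbb{Q}_p \rtimes \mathbb{Z}_p^\times$ is not compact but has a countable dual (\cite{Bag}). Compact generation thus cannot be omitted from the last assertion of Theorem \ref{groupthm}.
\end{example}

\section{Discrete quantum groups} \label{secdisc}

Recall that $\G$ is \emph{discrete} if $\hat\G$ is compact, that is, if $\Co(\hat\G)$ is unital. The equivalence of (i) and (ii) below is stated as \cite[Theorem 4.4]{Run}.

\begin{theorem} \label{discthm}
The following are equivalent for a locally compact quantum group $\G$:
\begin{items}
\item $\G$ is discrete;
\item $\Co(\G)$ is an ideal in $\Co(\G)^{\ast\ast}$;
\item every bounded functional on $\Co(\G)$ is the restriction of an element of $L^1(\G)$.
\end{items}
\end{theorem}
\begin{proof}
(i) $\Longrightarrow$ (ii): In this case, $\Co(\G)$ is a $c_0$-direct sum of matrix algebras.
\par
(ii) $\Longrightarrow$ (iii): The inclusion of $\Co(\G)$ into $L^\infty(\G)$ extends to a normal, surjective $^\ast$-homomorphism $q \!: \Co(\G)^{\ast\ast} \to L^\infty(\G)$. Its kernel is generated by a central projection $p$. For $a \in \Co(\G)$, we have $pa \in \Co(\G)$ and $q(pa) = 0$, so $pa = 0$. Hence, $p = 0$, and $q$ is an isomorphism, which gives (iii).
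\par
(iii) $\Longrightarrow$ (i): We first show that $\Co(\G)$ is scattered. Let $a \in \Co(\G)$ be self-adjoint, and let $w$ be a non-zero point of its spectrum. Evaluation at $w$ is a character of the $C^\ast$-algebra generated by $a$. It extends to a state of $\Co(\G)$, which is normal by (iii). So the spectral projection $p_w := 1_{\{ w \}}(a) \in L^\infty(\G)$ is non-zero.
\par
Given $\epsilon > 0$, choose $b \in \Co(\G) \cap {\mathcal N}_\phi$ with $\| a - b \| < \epsilon$. If $|w| \geq \epsilon$, then $\| p_w b \| \geq |w| - \| a - b \| > 0$, so that $p_w \Lambda(b) = \Lambda(p_w b) \neq 0$. The projections $p_w$ are pairwise orthogonal, so there are only countably many such $w$. Thus, $a$ has countable spectrum.
\par
We can now apply Theorem \ref{scatthm} to $\hat\G$. It shows that there is a state $\varepsilon$ on $\Co(\G)$ with $(\varepsilon \otimes \id)(W) = 1$. By (iii), $\varepsilon$ extends to some $e \in L^1(\G)$. Then $1 = \lambda(e) \in \Co(\hat\G)$, so $\G$ is discrete.
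\end{proof}

\begin{remark}
In the arXiv version of \cite{Run}, the implication (ii) $\Longrightarrow$ (i) is derived from Proposition 4.3 of that paper. It asserts that a Banach $^\ast$-algebra has a unique $C^\ast$-norm as soon as one of its $C^\ast$-completions is an ideal in its second dual. This is false. Consider the functions in the disc algebra that vanish at $0$, with the involution $F^\ast(w) := \overline{F(\bar w)}$. Then $\sup_{n \geq 2} |F(1/n)|$ is a $C^\ast$-norm with completion $c_0$, and $\| F \|_{[-1,1]}$ is a different $C^\ast$-norm. The intended conclusion, co-amenability of $\G$, is nevertheless correct, and Theorem \ref{scatthm} shows that it holds under a much weaker hypothesis.
\end{remark}

Combining Theorem \ref{discthm} with \cite[Theorem 3.8]{Run}, which is not affected by this gap, we obtain:

\begin{corollary}
The following are equivalent for a locally compact quantum group $\G$:
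\begin{items}
\item $\G$ is compact;
\item $L^1(\G)$ is an ideal in $L^1(\G)^{\ast\ast}$;
\item $\Co(\hat\G)^\ast = L^1(\hat\G)$.
\end{items}
\end{corollary}

\renewcommand{\baselinestretch}{1.0}
\end{document}
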